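\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A Wiener-type criterion for condensers with touching plates]{A Wiener-type criterion for constrained minimum Riesz energy problems on condensers with touching plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

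\begin{abstract}
We consider the weighted minimum $\alpha$-Riesz energy problem for a condenser $(A_1,A_2)$ in $\R^n$, $n\ge3$, whose plates may touch and whose positive charge is majorized by a constraint $\xi$. Dragnev, Fuglede, Hardin, Saff and Zorii proved that it is solvable if $\alpha\le2$, $A_2$ is not $\alpha$-thin at infinity, and $\xi$ has finite mass and finite energy. We extend their theorem to all $\alpha\in(0,n)$ and determine the plates $A_2$ for which it is true. We then drop both finiteness assumptions on $\xi$ and obtain a necessary and sufficient condition for solvability, in terms of a Wiener integral of local condenser capacities. The criterion also covers the unconstrained problem. It holds in every dimension if $\alpha\le2$ or $\alpha\ge n-2$, and for every $\alpha$ if $n\le7$. A counterexample shows that it does not extend to all pairs $(n,\alpha)$.
\end{abstract}

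\subjclass[2020]{31C15}
\keywords{Constrained minimum energy problems, Riesz kernels, external fields, condensers with touching plates, Wiener integral, weighted positivity}
\maketitle

\section{Introduction}

The aim of this paper is to decide when the oppositely charged plates of a condenser admit an equilibrium even though they touch. Let $D$ be a domain in $\R^n$, $n\ge3$, let $A_1$ be relatively closed in $D$, and let $A_2:=\R^n\setminus D$. For $0<\alpha<n$ and an external field $f$ we minimize
\[\iint|x-y|^{\alpha-n}\,d\mu(x)\,d\mu(y)+2\int f\,d\mu\]
over all $\mu=\mu^+-\mu^-$, where $\mu^+$ and $\mu^-$ are probability measures of finite energy carried by $A_1$ and $A_2$, and $\mu^+\le\xi$. Here $\xi$ is a given measure, the \emph{constraint}. We write $\xi=\infty$ if there is no constraint.

Dragnev, Fuglede, Hardin, Saff and Zorii \cite[Theorem~6.1]{DFHSZ} proved that a minimizer exists provided that $\alpha\le2$, $A_2$ is not $\alpha$-thin at infinity, and $\xi$ has finite mass and finite energy. Condensers with more plates were treated in \cite{FZv}. Orders $\alpha>2$ were allowed in \cite{DFHSZ2}, but only for compact plates meeting in a set of zero capacity. More general constraints were studied for $\alpha\le2$ by Fuglede and Zorii \cite{FZ2} and by Zorii \cite{Zw}, who modified the problem by passing to the \emph{weak} energy introduced in \cite{FZ1}. The two parts of a weak minimizer may have infinite energy, and the solvability criteria of those papers are in general false for the problem stated above \cite[Example~10.1]{FZ2}. For plates at a positive distance, with $\alpha\le2$, $f=0$ and $\xi=\infty$, solvability was characterized in \cite{Z89}. For touching plates we know of no earlier characterization in terms of the plates and the constraint, even for $\alpha=2$, $f=0$ and $\xi=\infty$.

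Our first result, Theorem~\ref{th1}, shows that \cite[Theorem~6.1]{DFHSZ} holds for every $\alpha\in(0,n)$. It also gives the exact hypothesis on $A_2$: this plate must be either not $\alpha$-thin at infinity or of finite capacity.

Our principal result, Theorem~\ref{th2}, concerns arbitrary constraints. To the part of the constrained condenser lying in an open set $\Omega$ we attach a capacity $\capa^\xi(\Omega)$, see \eqref{cap}, and we form the Wiener integral
\begin{equation}\label{W}
\W^\xi(y):=\int_0^\infty\frac{\capa^\xi(B(y,r))}{r^{n-\alpha}}\,\frac{dr}r.
\end{equation}
Let $A_2$ be not $\alpha$-thin at infinity. Then \emph{the problem with $f=0$ is solvable if and only if $\W^\xi$ is majorized nearly everywhere by the potential of a positive measure of finite mass and finite energy}. In that case it is solvable in the presence of external fields as well. Since $\W^\xi$ never exceeds a multiple of the potential of $\xi$, the theorem of \cite{DFHSZ} is the special case in which the majorizing measure is a multiple of $\xi$. The criterion is proved whenever
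\begin{equation}\label{range}
\psi\Bigl(\frac\alpha2\Bigr)+\psi\Bigl(\frac{n-\alpha}2\Bigr)<\psi(1)+\psi\Bigl(\frac n2\Bigr),\qquad\psi:=\Gamma'/\Gamma.
\end{equation}
This includes the whole range $\alpha\le2$ of \cite{DFHSZ}, the range $\alpha\ge n-2$, and all $\alpha\in(0,n)$ if $n\le7$. Some restriction is unavoidable, since the criterion is false for $\alpha=14$ and large $n$ (see the Appendix). As an illustration, we find the exact order of tangency at which a Newtonian condenser ceases to have an equilibrium (Example~\ref{ex}).

The reduction to Green energy used in \cite{DFHSZ} is not available for $\alpha>2$. We compare instead the charge, the energy and the capacity of the condenser in each ball, and then integrate over the scales. The integration rests on an inequality of weighted positivity type. Such inequalities were introduced by Maz'ya in the study of boundary regularity for higher order equations, see \cite{M}. For $(-\Delta)^{\alpha/2}$, Eilertsen \cite{Ei} proved weighted positivity when $\alpha\le2$ or $\alpha\ge n-2$, and showed that it fails on an interval of orders when $n\ge8$. The version needed here is proved in Section~\ref{sec:wp}.

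\section{Preliminaries}

Fix $n\ge3$ and $\alpha\in(0,n)$, and put $\beta:=n-\alpha$. We write $U^\mu:=|\cdot|^{-\beta}*\mu$ for the potential of a Radon measure $\mu$, $\langle\varphi,\mu\rangle:=\int\varphi\,d\mu$, and $\mu(1):=\mu(\R^n)$. The mutual energy is $E(\mu,\nu):=\langle U^\mu,\nu\rangle$, and $\|\mu\|^2:=E(\mu,\mu)$. Let $\E$ consist of all signed $\mu$ with $E(|\mu|,|\mu|)<\infty$, let $\E^+$ be its positive cone, and let $\E^+(Q)$ consist of all $\mu\in\E^+$ carried by $Q$. A measure is \emph{bounded} if $|\mu|(1)<\infty$. The $\alpha$-Riesz capacity is denoted by $c_\alpha$, and `n.e.' means outside a set of zero capacity. Balls $B(x,r)$ are open, $m_n$ is the Lebesgue measure, and $C$ denotes positive constants which may change from line to line.

We use the following classical facts, see \cite{L}.
\begin{itemize}
\item[(P1)] $\E$ is a pre-Hilbert space. Every norm-bounded sequence in $\E^+$ has a subsequence converging both vaguely and weakly to a measure in $\E^+$. Measures in $\E$ do not charge Borel sets of zero capacity. If $\mu$ is bounded or belongs to $\E$, then $U^{|\mu|}<\infty$ n.e.
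\item[(P2)] If $\mu\ge0$ and $U^\mu\le1$ $\mu$-a.e., then $U^\mu\le2^\beta$ everywhere. If $\alpha\le2$, $\mu,\nu\in\E^+$ and $U^\mu\le U^\nu$ $\mu$-a.e., then $U^\mu\le U^\nu$ everywhere.
\item[(P3)] A closed set $Q$ with $c_\alpha(Q)<\infty$ carries $\gamma_Q\in\E^+$ such that $\gamma_Q(1)=c_\alpha(Q)$, $U^{\gamma_Q}\ge1$ n.e.\ on $Q$, and $U^{\gamma_Q}\le2^\beta$ everywhere. Also $\mu(1)^2\le c_\alpha(Q)\|\mu\|^2$ for $\mu\in\E^+(Q)$. If $c_\alpha(Q)=\infty$, then $Q$ carries compactly supported probability measures of arbitrarily small norm.
\item[(P4)] For $\mu\in\E$ we have $\|\mu\|=\sup\{\langle v,\mu\rangle:\ v\in C_0^\infty(\R^n),\ [v]\le1\}$, where $[v]$ is a fixed multiple of $\|(-\Delta)^{\alpha/4}v\|_{L^2}$. Every measure with density in $L^{2n/(n+\alpha)}$ belongs to $\E$ (the Hardy--Littlewood--Sobolev inequality).
\end{itemize}

A closed set $F$ is \emph{$\alpha$-thin at infinity} if
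\begin{equation}\label{thin}
\sum_{j\ge0}2^{-j\beta}c_\alpha(F_j)<\infty,\qquad F_j:=F\cap\{2^j\le|x|\le2^{j+1}\}.
\end{equation}
For $\alpha\le2$ this is the notion used in \cite{DFHSZ}, by Wiener's criterion. A set which is not $\alpha$-thin at infinity clearly has infinite capacity.

For $\alpha\le2$ the next lemma is contained in \cite{Zm}. The behavior of potentials at infinity on which it rests goes back to \cite{KM}.

\begin{lemma}\label{l:mass}
Let $F$ be closed and not $\alpha$-thin at infinity. If $\mu,\nu\ge0$ are bounded and $U^\mu\le U^\nu$ n.e.\ on $F$, then $\mu(1)\le\nu(1)$.
\end{lemma}

\begin{proof}
Let $\nu_j$ be the restriction of $\nu$ to $\{2^{j-1}\le|z|\le2^{j+2}\}$. For $z$ outside this shell and $x\in F_j$ we have $|x|\le2|x-z|$. Hence, as $j\to\infty$ with $x\in F_j$, dominated convergence gives $|x|^\beta U^{\nu-\nu_j}(x)\to\nu(1)$, while Fatou's lemma gives $\liminf|x|^\beta U^\mu(x)\ge\mu(1)$. If $\mu(1)>\nu(1)$, there is thus $\varepsilon>0$ such that $U^{\nu_j}\ge\varepsilon2^{-j\beta}$ n.e.\ on $F_j$ for all large $j$. Integrating against $\gamma_{F_j}$ we get $\varepsilon2^{-j\beta}c_\alpha(F_j)\le2^\beta\nu_j(1)$. This implies \eqref{thin}, a contradiction.
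\end{proof}

Bounded potentials are known to be multipliers of Sobolev spaces, cf.\ \cite{MS}. We include a proof of the form we need.

\begin{lemma}\label{l:mult}
If $\gamma\ge0$ is bounded and $h:=U^\gamma\le1$, then $\|h\tau\|\le C\|\tau\|$ for all $\tau\in\E$, where $C=C(n,\alpha)$.
\end{lemma}

\begin{proof}
The mollifications of $h$ satisfy the same hypotheses and converge to $h$ everywhere, so we may assume $h$ smooth. By (P4) it is enough to show that $[hv]\le C[v]$ for $v\in C_0^\infty$. Let $S_j$, $j\in\mathbb Z$, be the smooth Littlewood--Paley cut-offs to frequencies $\le2^j$, and $\Delta_j:=S_j-S_{j-1}$. Then
\[hv=\sum_j\bigl(S_jh\cdot\Delta_jv+\Delta_jh\cdot S_{j-1}v\bigr).\]
The spectrum of the $j$th term lies in a ball of radius $C2^j$. Since $\alpha>0$ and $|S_jh|\le C$, it follows that
\[[hv]^2\le C[v]^2+C\sum_j2^{j\alpha}\|\Delta_jh\cdot S_{j-1}v\|^2_{L^2}.\]
Write $v=k*g$, where $k:=|\cdot|^{\alpha/2-n}$ and $\|g\|_{L^2}=C[v]$. The function $V:=k*|g|$ is bounded. From $|S_{j-1}k(x)|\le C(2^{-j}+|x|)^{\alpha/2-n}$ we get $|S_{j-1}v(x)|\le C(1+2^j|x-y|)^nV(y)$ for all $x,y$. Moreover $|\Delta_jh(x)|\le C2^{j\beta}\int(1+2^j|x-y|)^{-3n}\,d\gamma(y)$. The last sum is therefore at most
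\[C\iint\sum_j\frac{2^{j\beta}}{(1+2^j|y-z|)^{2n}}\,V(y)V(z)\,d\gamma(y)\,d\gamma(z)\le C\|V\gamma\|^2.\]
Finally, $2V(y)V(z)\le V(y)^2+V(z)^2$, $U^\gamma\le1$, and $k*k=C|\cdot|^{-\beta}$ yield
\[\|V\gamma\|^2\le\langle V^2,\gamma\rangle=\int|g|\cdot\bigl(k*(V\gamma)\bigr)\,dm_n\le C\|g\|_{L^2}\|V\gamma\|.\]
Thus $\|V\gamma\|\le C[v]$.
\end{proof}

Every $\varphi\in C_0^\infty$ is the potential of a bounded integrable density, namely of a multiple of $(-\Delta)^{\alpha/2}\varphi$. Hence
\begin{equation}\label{smooth}
\|\varphi\tau\|\le C_\varphi\|\tau\|\quad\text{for all }\tau\in\E.
\end{equation}
By homogeneity, the same constant serves for all translates and dilates of $\varphi$.

Fix a radial $\eta\in C_0^\infty(B(0,1))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,1/2)$, and put $\eta_{y,r}(x):=\eta((x-y)/r)$.

\section{A weighted positivity inequality}\label{sec:wp}

In this section $a:=\alpha/2$ and $b:=\beta/2$, so that \eqref{range} reads
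\[\delta:=\psi(1)+\psi(a+b)-\psi(a)-\psi(b)>0.\]
As $\psi$ increases, this holds if $\min\{a,b\}\le1$. As $\psi$ is concave, $\delta\ge\psi(1)+\psi(n/2)-2\psi(n/4)$, and the right side decreases with $n$. For $n=7$ it equals $4\log2+\frac25-\pi>0$. Thus \eqref{range} does hold in all the cases listed in the Introduction.

\begin{lemma}\label{l:gamma}
Assume \eqref{range}. Then the real part of
\[H(w):=\frac{\Gamma(w)\Gamma(w+a+b)}{\Gamma(w+a)\Gamma(w+b)}\]
has a positive lower bound on $\{\Re w\ge0,\ w\ne0\}$.
\end{lemma}

\begin{proof}
We have $H(w)=A/w+H_1(w)$, where $A>0$, $H_1$ is holomorphic near the closed half-plane, $H_1(0)=A\delta>0$, and $H_1\to1$ at infinity. The real part of $A/w$ is nonnegative, and it vanishes on the imaginary axis. By the minimum principle for $\Re H_1$, it suffices to show that $\Re H(iy)>0$ for $y>0$. Put
\[S(x,y):=-\frac1y\operatorname{Im}\psi'(x+iy)=\sum_{k\ge0}\frac{2(x+k)}{((x+k)^2+y^2)^2}.\]
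Since $\log H(w)=\int_0^a\int_0^b\psi'(w+p+q)\,dq\,dp$, we have $\Re H(iy)=|H(iy)|\sin\Theta(y)$ with
\[\Theta(y):=\arg\bigl(iyH(iy)\bigr)=\frac\pi2-y\int_0^a\!\!\int_0^bS(p+q,y)\,dq\,dp<\frac\pi2.\]
It remains to prove that $\Theta(y)>0$. Now $\Theta$ is symmetric in $a,b$, decreases with $a$, and equals $\arctan(y/b)$ for $a=1$. This settles the case $\min\{a,b\}\le1$.

Let $a,b>1$ and $N:=a+b-1$. The functional equation of $\Gamma$ gives
\begin{equation}\label{Theta}
\Theta(y)=\arctan\frac yN-y\int_0^{a-1}\!\!\int_0^{b-1}S(1+p+q,y)\,dq\,dp.
\end{equation}
Observe that
\[x^2S(x,0)=\int_0^\infty te^{-t}\,\frac{t/x}{1-e^{-t/x}}\,dt\]
decreases with $x$. Hence the probability measure $P$ which has mass $2(x+k)^{-3}/S(x,0)$ at each point $x+k$ satisfies $P([t,\infty))\le x^2/t^2$ for $t\ge x$. As $t^4(t^2+y^2)^{-2}$ increases with $t$,
\[\frac{S(x,y)}{S(x,0)}=\int\frac{t^4\,dP(t)}{(t^2+y^2)^2}\le\int_x^\infty\frac{t^4}{(t^2+y^2)^2}\,\frac{2x^2\,dt}{t^3}=\frac{x^2}{x^2+y^2}.\]
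In \eqref{Theta} we have $1+p+q\le N$ and $\arctan(y/N)\ge yN/(N^2+y^2)$. Consequently
\[\Theta(y)\ge\frac{yN^2}{N^2+y^2}\,\Theta'(0)=\frac{yN^2\delta}{N^2+y^2}>0.\qedhere\]
\end{proof}

\begin{lemma}\label{l:wp}
Assume \eqref{range}. There is $C=C(n,\alpha)$ such that for every $\rho\in\E$ and nearly every $y\in\R^n$,
\begin{equation}\label{wp}
\Q^\rho(y):=\int_0^\infty\frac{\|\eta_{y,r}\rho\|^2}{r^\beta}\,\frac{dr}r\le C\int\frac{U^\rho(x)}{|x-y|^\beta}\,d\rho(x).
\end{equation}
\end{lemma}

\begin{proof}
The measure $U^{|\rho|}|\rho|$ is bounded, so its potential is finite n.e. We prove \eqref{wp} at every point where it is finite, and we take that point to be $y=0$.

Suppose first that $\rho$ has the density $|x|^{-\alpha}g(\log|x|)Y(x/|x|)$, where $g\in C_0^\infty(\R)$ is real and $Y$ is a real normalized spherical harmonic of degree $l$. For $0<\Re z<\beta$, the potential of $|x|^{-\alpha-z}Y$ is $M_l(z)|x|^{-z}Y$ times a positive constant depending only on $n$ and $\alpha$, where
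\[M_l(z):=\frac{\Gamma\bigl(\frac{l+z}2\bigr)\,\Gamma\bigl(\frac{l+\beta-z}2\bigr)}{\Gamma\bigl(\frac{l+\alpha+z}2\bigr)\,\Gamma\bigl(\frac{l+n-z}2\bigr)}.\]
This follows by using twice that the Fourier transform of $|x|^{t-n}Y$, $0<\Re t<n$, is $i^{-l}\pi^{n/2-t}\,\Gamma(\frac{l+t}2)\Gamma(\frac{l+n-t}2)^{-1}|x|^{-t}Y$, see \cite[Chapter~IV, Theorem~4.1]{SW}. Put $\tilde g(z):=\int g(t)e^{zt}\,dt$. Fourier inversion then gives, for $0<\varepsilon<\beta$ and some $C_1=C_1(n,\alpha)>0$,
\begin{equation}\label{mellin}
\int|x|^{2\varepsilon-\beta}U^\rho\,d\rho=C_1\int_\R\Re M_l(\varepsilon+is)\,|\tilde g(\varepsilon+is)|^2\,ds.
\end{equation}
Let $w:=(l+is)/2$ and $p_l(s):=(1+l+|s|)^{-\alpha}$. We have
\[M_l(is)=H(w)\Bigl|\frac{\Gamma(w+b)}{\Gamma(w+a+b)}\Bigr|^2,\qquad M_l(b+is)=\Bigl|\frac{\Gamma(w+b/2)}{\Gamma(w+a+b/2)}\Bigr|^2.\]
By Lemma~\ref{l:gamma} and Stirling's formula, $\Re M_l(is)\ge C^{-1}p_l(s)$ for $w\neq0$, and $M_l(b+is)\le Cp_l(s)$, uniformly in $l$.

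Let $\varepsilon\downarrow0$ in \eqref{mellin}. For $l=0$ we first discard the principal part of $M_0$ at $0$, which is a positive multiple of $1/z$. Its real part is nonnegative for $\Re z>0$ and zero for $z=is\ne0$. In all cases we obtain
\begin{equation}\label{lower}
\int|x|^{-\beta}U^\rho\,d\rho\ge C^{-1}\int_\R p_l(s)|\tilde g(is)|^2\,ds.
\end{equation}
Next apply \eqref{mellin} with $\varepsilon=b$ to $\eta_{0,r}\rho$. With the Schwartz function $\chi(t):=e^{bt}\eta(e^t)$, where $\eta$ is regarded as a function of the radius, this gives
\[r^{-\beta}\|\eta_{0,r}\rho\|^2\le C\int_\R p_l(s)\Bigl|\int_\R\chi(t-\log r)g(t)e^{ist}\,dt\Bigr|^2ds.\]
Integrating against $dr/r$ and using Plancherel's theorem, we get
\[\Q^\rho(0)\le C\iint p_l(s)\,|\tilde\chi(i(s-s'))|^2\,|\tilde g(is')|^2\,ds\,ds'.\]
Since $p_l(s)\le p_l(s')(1+|s-s'|)^\alpha$, this and \eqref{lower} prove \eqref{wp} for such $\rho$. By orthogonality, \eqref{wp} holds for finite sums of such measures.

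Any $\rho\in\E$ with compact support in $\R^n\setminus\{0\}$ is a strong limit of such sums, all supported in one compact shell not containing $0$ (mollify, and expand in spherical harmonics). For these measures the integral on the right of \eqref{wp} is $E(\rho,\varphi\rho)$ with a fixed $\varphi\in C_0^\infty$. So \eqref{wp} passes to the limit by \eqref{smooth} and Fatou's lemma. For general $\rho$, restrict to $\{1/k\le|x|\le k\}$ and let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\section{Constrained energy problems and local capacities of a condenser}

\subsection{The constrained weighted problem}
Fix a domain $D$, a relatively closed set $A_1\subset D$, and $A_2:=\R^n\setminus D$, where $c_\alpha(A_2)>0$. Let $\xi$ be either a positive Radon measure on $D$ carried by $A_1$, or the symbol $\infty$, and write
\[\M^\xi:=\{\mu\in\E^+(A_1):\ \mu(1)<\infty,\ \mu\le\xi\}.\]
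We call $\xi$ a \emph{constraint} if $\M^\xi$ contains a measure of mass $>1$. The constraints of \cite{DFHSZ} are exactly those of finite energy. The class $\M^\xi$ is convex. Along with $\mu_1$ and $\mu_2$, it contains their least upper bound $\mu_1\vee\mu_2$ and all smaller positive measures.

An \emph{external field} is a function $f$ which vanishes n.e.\ on $A_2$ and is of one of two kinds:
\begin{itemize}
\item[I.] $f:\R^n\to[0,\infty]$ is lower semicontinuous;
\item[II.] $f=U^\vartheta$ with $\vartheta\in\E$.
\end{itemize}
For $\alpha\le2$ these include Cases~I and~II of \cite{DFHSZ}. Let $\M^\xi_f$ consist of all $\mu\in\M^\xi$ for which $f$ is integrable. We call $\mu=\mu^+-\mu^-$ \emph{admissible} if $\mu^+\in\M_f^\xi$, $\mu^-\in\E^+(A_2)$ and $\mu^\pm(1)=1$. As in \cite{DFHSZ}, \emph{we consider only those $f$ for which admissible measures exist}. This is automatic in Case~II, and in particular for $f=0$.

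\begin{problem}\label{pr}
Does $G(\mu):=\|\mu\|^2+2\langle f,\mu\rangle$ attain its infimum over the admissible measures?
\end{problem}

A solution is unique by strict convexity. Setting $\vartheta:=0$ in Case~I, we have in both cases
\begin{equation}\label{coerc}
\langle f,\mu\rangle=\langle f,\mu^+\rangle\ge-\|\vartheta\|\,\|\mu\|.
\end{equation}
So minimizing sequences $\{\mu_k\}$ are bounded in norm, although $\{\mu_k^\pm\}$ need not be. If $\mu_k^+\to\mu$ and $\mu_k^-\to\nu$ vaguely and weakly, then
\begin{equation}\label{lsc}
G(\mu-\nu)\le\liminf G(\mu_k),\qquad\nu\in\N:=\{\tau\in\E^+(A_2):\ \tau(1)\le1\}.
\end{equation}

Projections onto $\E^+(A_2)$ have been used as a substitute for balayage when $\alpha>2$ in \cite{Zp}. We project onto $\N$ instead.

\begin{lemma}\label{l:relax}
Let $A_2$ be not $\alpha$-thin at infinity, and let $\mu\in\E^+$, $\mu(1)=1$. Then $\|\mu-\nu\|$ attains its minimum over $\nu\in\N$ at a probability measure.
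\end{lemma}

\begin{proof}
A minimizer $\nu$ exists by (P1). Suppose $\nu(1)<1$. Then we may add to $\nu$ small multiples of any bounded $\tau\in\E^+(A_2)$, whence $E(\nu-\mu,\tau)\ge0$. Thus $U^\nu\ge U^\mu$ n.e.\ on $A_2$, contrary to Lemma~\ref{l:mass}.
\end{proof}

The following variational inequalities are of the usual kind, cf.\ \cite[Theorem~6.3]{DFHSZ}.

\begin{lemma}\label{l:var}
Let $\lambda$ solve Problem~\ref{pr}, and put $W:=U^\lambda+f$.
\begin{itemize}
\item[\rm(a)] If $c_\alpha(A_2)=\infty$, then $\lambda^-$ is the point of $\N$ nearest to $\lambda^+$. Moreover, there is $d\ge0$ such that $U^\lambda\le d$ n.e.\ on $A_2$ and $U^\lambda=d$ $\lambda^-$-a.e.
\item[\rm(b)] If $\M_f^\xi$ contains a measure of mass $>1$, then there is $c\in\R$ such that
\begin{equation}\label{lagr}
\langle W-c,\mu-\lambda^+\rangle\ge0\quad\text{for all }\mu\in\M_f^\xi.
\end{equation}
Moreover, $W\le c$ $\lambda^+$-a.e., and every $\mu\in\M^\xi_f$ satisfies $\mu\le\lambda^+$ on $\{W<c\}$.
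\end{itemize}
\end{lemma}

\begin{proof}
(a) By (P3), probability measures are strongly dense in $\N$, which gives the first claim. Hence $E(\lambda,\nu)\le d:=E(\lambda,\lambda^-)$ for all $\nu\in\N$, and the other claims follow.

(b) By convexity, $\langle W,\mu-\lambda^+\rangle\ge0$ if $\mu\in\M_f^\xi$ and $\mu(1)=1$. Let $\mu_1,\mu_2\in\M_f^\xi$ with $\mu_1(1)<1<\mu_2(1)$. Taking for $\mu$ their convex combination of unit mass, we get
\[\frac{\langle W,\lambda^+-\mu_1\rangle}{1-\mu_1(1)}\le\frac{\langle W,\mu_2-\lambda^+\rangle}{\mu_2(1)-1}.\]
Any $c$ between the supremum of the left side and the infimum of the right side satisfies \eqref{lagr}. For the last two claims, insert $\lambda^+|_{\{W\le c\}}$ and $\lambda^+\vee(\mu|_{\{W<c\}})$ in \eqref{lagr}.
\end{proof}

\subsection{Local capacities}
For an open set $\Omega\subset\R^n$ define
\begin{equation}\label{cap}
\capa^\xi(\Omega):=\sup\,\bigl\{2\mu(1)-\|\mu-\nu\|^2\bigr\},
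\end{equation}
where $\mu\in\M^\xi$ and $\nu\in\E^+(A_2)$ have compact supports in $\Omega$, and $\mu(1)=\nu(1)$. For $\xi=\infty$ this is the usual capacity of the condenser $(A_1\cap\Omega,A_2\cap\Omega)$, the reciprocal of the infimum of the energy of unit charges. The function $(y,r)\mapsto\capa^\xi(B(y,r))$ is nonnegative and lower semicontinuous, so $\W^\xi$ is well defined by \eqref{W}.

Localizing a measure destroys the equality of the masses of its two parts. The next lemma deals with this difficulty.

\begin{lemma}\label{l:bal}
There are $t_0,C>0$, depending only on $n$ and $\alpha$, with the following property. If $\mu\in\M^\xi$ and $\nu\in\E^+(A_2)$ have compact supports in $\Omega$, and $0<t\le t_0$, then
\[\mu(1)+\nu(1)\le3|\mu(1)-\nu(1)|+Ct^{-1}\capa^\xi(\Omega)+Ct\|\mu-\nu\|^2.\]
\end{lemma}

\begin{proof}
This is obvious if one of the masses is at least twice the other. Otherwise, put $\tau:=\mu-\nu$. We shall construct positive measures $\mu_1,\nu_1$ with
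\begin{equation}\label{bal}
\mu_1\le C\mu,\quad\nu_1\le C\nu,\quad\mu_1(1)=\nu_1(1)\ge\tfrac16(\mu+\nu)(1),\quad\|\mu_1-\nu_1\|\le C\|\tau\|.
\end{equation}
The lemma then follows by inserting $t\mu_1$ and $t\nu_1$ in \eqref{cap}. As \eqref{bal} is symmetric, we may assume $0<\nu(1)\le\mu(1)\le2\nu(1)$.

By (P1) there is a measure $\gamma$ of least norm subject to $0\le\gamma\le\nu$ and $\gamma(1)=\nu(1)/2$. The proof of Lemma~\ref{l:var}(b) gives $\ell>0$ such that $U^\gamma\le\ell$ $\gamma$-a.e.\ and $U^\gamma\ge\ell$ $(\nu-\gamma)$-a.e. Put $h:=U^\gamma/\ell$ and $e:=\langle h,\tau\rangle$. Then $\langle h,\nu\rangle\ge\nu(1)/2$. Moreover $h\le2^\beta$ by (P2), and $\|h\tau\|\le C\|\tau\|$ by Lemma~\ref{l:mult}.

If $e\le0$, then since $\tau(1)\ge0$, some convex combination $h_1$ of $h$ and $1$ satisfies $\langle h_1,\tau\rangle=0$. We take $\mu_1:=h_1\mu$ and $\nu_1:=h_1\nu$.

If $e>0$, we take $\mu_1:=h\mu$ and $\nu_1:=h\nu+e\gamma/\gamma(1)$. Then \eqref{bal} holds because $e\le2^\beta\mu(1)\le2^{\beta+2}\gamma(1)$ and
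\[\frac{e\|\gamma\|}{\gamma(1)}=\frac{E(\gamma,\tau)\|\gamma\|}{\ell\gamma(1)}\le\frac{\|\gamma\|^2}{\ell\gamma(1)}\,\|\tau\|\le\|\tau\|.\qedhere\]
\end{proof}

We can now estimate the two charges separately in terms of their difference.

\begin{lemma}\label{l:apriori}
Assume \eqref{range}, and let $\langle\W^\xi,\sigma\rangle\le L\|\sigma\|$ for all $\sigma\in\E^+$. Let $\rho=\mu-\nu$, where $\mu\in\M^\xi$ and $\nu\in\E^+(A_2)$. If $U^\rho\le M$ $\mu$-a.e., where $M\ge1$, and $U^\rho\ge0$ $\nu$-a.e., then
\[\|\mu+\nu\|\le C\bigl(\|\rho\|+LM\bigr),\qquad C=C(n,\alpha).\]
\end{lemma}

\begin{proof}
Put $\sigma:=\mu+\nu$ and $d\Lambda:=r^{-\beta-n-1}\,dx\,dr$. By homogeneity and rotation invariance, $\int\eta_{x,r}(y)\eta_{x,r}(z)\,d\Lambda=C_0|y-z|^{-\beta}$ with $0<C_0<\infty$ (a decomposition of Fefferman--de la Llave type). Hence
\begin{equation}\label{FL}
\int\langle\eta_{x,r},\tau\rangle^2\,d\Lambda=C_0\|\tau\|^2\quad\text{for all }\tau\in\E.
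\end{equation}
If $y\in B(x,r)$, then $B(x,r)\subset B(y,2r)$ and $\eta_{x,r}=\eta_{x,r}\eta_{y,4r}$. So Lemma~\ref{l:bal}, applied to $\eta_{x,r}\mu$ and $\eta_{x,r}\nu$, and \eqref{smooth} give
\[\langle\eta_{x,r},\sigma\rangle\le3|\langle\eta_{x,r},\rho\rangle|+Ct^{-1}\capa^\xi(B(y,2r))+Ct\|\eta_{y,4r}\rho\|^2.\]
Integrate this against $\eta_{x,r}(y)\,d\sigma(y)\,d\Lambda(x,r)$. By \eqref{FL} and the Cauchy--Schwarz inequality,
\[\|\sigma\|^2\le3\|\rho\|\,\|\sigma\|+Ct^{-1}\langle\W^\xi,\sigma\rangle+Ct\langle\Q^\rho,\sigma\rangle.\]
By Lemma~\ref{l:wp} and the hypotheses on $U^\rho$, we have $\Q^\rho\le CMU^\mu$ n.e. Thus the last term is at most $CtM\|\sigma\|^2$. It can be absorbed on the left if $t$ is a small multiple of $1/M$, and the lemma follows.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{th1}
For every $\alpha\in(0,n)$ the following two assertions are equivalent.
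\begin{itemize}
\item[\rm(a)] Problem~\ref{pr} is solvable for every relatively closed $A_1\subset D$, every bounded constraint $\xi$ of finite energy, and every external field $f$.
\item[\rm(b)] Either $A_2$ is not $\alpha$-thin at infinity, or $c_\alpha(A_2)<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{range}; for instance, let $\alpha\le2$, or $\alpha\ge n-2$, or $n\le7$. Let $A_2$ be not $\alpha$-thin at infinity, and let $\xi$ be any constraint, possibly $\xi=\infty$. Then the following assertions are equivalent.
\begin{itemize}
\item[\rm(i)] Problem~\ref{pr} is solvable for $f=0$.
\item[\rm(ii)] Problem~\ref{pr} is solvable for every external field $f$, where in Case~{\rm II} with $\alpha>2$ we require $f$ to be bounded below on $A_1$.
\item[\rm(iii)] There is a bounded measure $\omega\in\E^+$ such that $\W^\xi\le U^\omega$ n.e.\ on $\R^n$.
\item[\rm(iv)] $\capa^\xi(\R^n)<\infty$, and $\langle\W^\xi,\sigma\rangle<\infty$ for every $\sigma\in\E^+$.
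\end{itemize}
\end{theorem}

\begin{remark}
Since $\capa^\xi(\Omega)\le2\xi(\Omega\cap D)$, we have $\W^\xi\le\frac2\beta U^\xi$. So (iii) is trivially fulfilled under the hypotheses of \cite[Theorem~6.1]{DFHSZ}. Also, if $\xi_1\le t\xi$ with $t\ge1$, then $\capa^{\xi_1}\le t\capa^\xi$, as is seen by dividing the measures in \eqref{cap} by $t$. Hence, in the setting of Theorem~\ref{th2}, assertion (i) passes from $\xi$ to every constraint majorized by a multiple of $\xi$.
\end{remark}

\begin{remark}
Condition \eqref{range} cannot simply be omitted from Theorem~\ref{th2}, see Example~\ref{counter}. We do not know the exact set of pairs $(n,\alpha)$ with $n\ge8$ for which the theorem is true. Nor do we know whether the lower bound on $f$ in (ii) is needed.
\end{remark}

\section{Proofs of the theorems of Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{th1}}
Assume (b), and let $\{\mu_k\}$ be a minimizing sequence. As $\|\mu_k^+\|\le\|\xi\|$, both sequences $\{\mu_k^\pm\}$ are bounded in norm. By (P1) we may assume that $\mu_k^+\to\mu$ and $\mu_k^-\to\nu$ vaguely and weakly, so that \eqref{lsc} holds. Since $\mu_k^+\le\xi$ and $\xi$ is bounded, we have $\mu\le\xi$ and $\mu(1)=1$.

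If $A_2$ is not $\alpha$-thin at infinity, Lemma~\ref{l:relax} allows us to replace $\nu$ by a probability measure without increasing $G(\mu-\nu)$. This gives a solution.

If $c_\alpha(A_2)<\infty$, let $\gamma_r$ be the restriction of $\gamma_{A_2}$ to $\{|x|\ge r\}$. For each $r$ there is $R$ such that $U^{\gamma_r}\ge1/2$ n.e.\ on $A_2\setminus B(0,R)$, and then
\[\mu_k^-\bigl(\R^n\setminus B(0,R)\bigr)\le2\|\mu_k^-\|\,\|\gamma_r\|.\]
As $\|\gamma_r\|\to0$ for $r\to\infty$, the sequence $\{\mu_k^-\}$ is tight. Hence $\nu(1)=1$, and $\mu-\nu$ is a solution.

Now let (b) fail, so that $F:=A_2$ satisfies \eqref{thin} and $c_\alpha(F)=\infty$. Since $m_n(F_j)^{\beta/n}\le Cc_\alpha(F_j)$, we have $m_n(F\cap B(0,R))=o(R^n)$. Take $A_1:=D$ and $f:=0$, and let $\xi$ be the multiple of $m_n|_{D\cap B(0,R)}$ of mass $2$. For large $R$ we have $U^\xi(x)\le C(R+|x|)^{-\beta}$, with $C$ independent of $R$. If $\lambda$ were a solution, Lemma~\ref{l:var}(a) would give $U^{\lambda^-}\le U^{\lambda^+}\le U^\xi$ $\lambda^-$-a.e. By (P3), this implies $\lambda^-(K)\le c_\alpha(K)\sup_KU^\xi$ for every compact $K$. Therefore
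\[1=\lambda^-(1)\le CR^{-\beta}+C\sum_{j\ge0}\frac{c_\alpha(F_j)}{(R+2^j)^\beta}.\]
By \eqref{thin} the right side tends to $0$ as $R\to\infty$. So (a) fails.\qed

\subsection{Proof of Theorem~\ref{th2}: necessity}
Clearly (ii) implies (i). We show here that (i) implies (iii), and that (iii) implies (iv).

Let $\lambda$ be the solution for $f=0$, put $u:=U^\lambda$, and take $c,d$ from Lemma~\ref{l:var}. Then $c-d\ge\|\lambda\|^2>0$, and $\theta:=(c-u)\lambda^+$ is a positive measure. Since $u\lambda=c\lambda^+-\theta-d\lambda^-$ and $d\ge0$, Lemma~\ref{l:wp} gives
\begin{equation}\label{nec1}
\Q^\lambda+U^\theta\le Cc\,U^{\lambda^+}\quad\text{n.e.}
\end{equation}
Let $\mu,\nu$ be as in \eqref{cap} for $\Omega=B(y,r)$, and put $\tau:=\mu-\nu$. By Lemma~\ref{l:var} we have $\langle u,\mu\rangle\ge c\mu(1)-\theta(\Omega)$ and $\langle u,\nu\rangle\le d\mu(1)$. Thus
\begin{equation}\label{nec2}
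(c-d)\mu(1)\le E(\lambda,\tau)+\theta(B(y,r)).
\end{equation}
We claim that
\begin{equation}\label{nec3}
|E(\lambda,\tau)|\le C\,T(r)\|\tau\|,\quad\text{where }T(r):=\sum_{j\ge4}2^{-j(1+\beta/2)}\|\eta_{y,2^jr}\lambda\|.
\end{equation}

By scaling it is enough to prove this for $y=0$ and $r=1$. We have the strongly convergent expansion
\[\lambda=\eta_{0,16}\lambda+\sum_{j\ge5}\rho_j,\qquad\rho_j:=(\eta_{0,2^j}-\eta_{0,2^{j-1}})\lambda,\]
where $\rho_j$ is carried by the shell $\{R/4\le|z|\le R\}$, $R:=2^j$. For any $R>0$ and $\varphi\in C_0^\infty(B(0,2R))$,
\[[\varphi]\le CR^{\beta/2}\max_{0\le k\le n}R^k\|\nabla^k\varphi\|_\infty.\]
Apply this and (P4) to the functions $z\mapsto\nabla^k_x|x-z|^{-\beta}$, smoothly cut off to $\{R/8<|z|<2R\}$. We find that $|\nabla^kU^{\rho_j}|\le C_kR^{-k-\beta/2}\|\rho_j\|$ on $B(0,2)$. Since $\tau(1)=0$, a second application gives
\[|E(\rho_j,\tau)|=\bigl|\bigl\langle\eta_{0,2}\,(U^{\rho_j}-U^{\rho_j}(0)),\tau\bigr\rangle\bigr|\le CR^{-1-\beta/2}\|\rho_j\|\,\|\tau\|.\]
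Summing over $j$, and using the Cauchy--Schwarz inequality for $\eta_{0,16}\lambda$, we obtain \eqref{nec3}.

Inserting \eqref{nec3} in \eqref{nec2} and maximizing over $\|\tau\|$, we get
\[\capa^\xi(B(y,r))\le\frac{C\,T(r)^2}{(c-d)^2}+\frac{2\theta(B(y,r))}{c-d}.\]
By Minkowski's inequality, $\int_0^\infty T(r)^2r^{-\beta-1}\,dr\le\bigl(\sum_{j\ge4}2^{-j}\bigr)^2\Q^\lambda(y)$. Also $\int_0^\infty\theta(B(y,r))r^{-\beta-1}\,dr=U^\theta(y)/\beta$. In view of \eqref{nec1}, assertion (iii) holds with $\omega$ a multiple of $\lambda^+$.

Assume now (iii). Then $\langle\W^\xi,\sigma\rangle\le\|\omega\|\,\|\sigma\|$ for $\sigma\in\E^+$. For $|y|\ge R$ we have $B(0,R)\subset B(y,2|y|)$, and hence
\begin{equation}\label{Wlow}
\W^\xi(y)\ge\beta^{-1}(2|y|)^{-\beta}\capa^\xi(B(0,R)).
\end{equation}
The mean value of $U^\omega$ over $\{R\le|y|\le2R\}$ is at most $C\omega(1)R^{-\beta}$. So $\capa^\xi(B(0,R))\le C\omega(1)$ for all $R$, and (iv) follows.

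\subsection{Proof of Theorem~\ref{th2}: sufficiency}
Assume (iv), and let $f$ be as in (ii). There is $L<\infty$ such that $\langle\W^\xi,\sigma\rangle\le L\|\sigma\|$ on $\E^+$. Indeed, otherwise we could find $\sigma_k$ with $\|\sigma_k\|\le2^{-k}$ and $\langle\W^\xi,\sigma_k\rangle\ge1$, and $\sum\sigma_k$ would violate (iv). So Lemma~\ref{l:apriori} is applicable.

If all admissible measures have the same positive part, Lemma~\ref{l:relax} gives a solution. Otherwise the least upper bound of two different positive parts is a measure $\mu_0\in\M_f^\xi$ with $\mu_0(1)>1$.

\emph{Step 1. A special minimizing sequence.} Let $\{\mu_k\}_{k\ge1}$ be any minimizing sequence. Then $\xi_k:=\mu_0\vee\mu_1^+\vee\dots\vee\mu_k^+$ is a bounded constraint of finite energy, and $\xi_k\le\xi$. By Theorem~\ref{th1}, the problem with the constraint $\xi_k$ has a solution $\lambda_k$. As $G(\lambda_k)\le G(\mu_k)$, the sequence $\{\lambda_k\}$ is minimizing for $\xi$, and hence bounded in norm. Let $c_k,d_k$ be the constants of Lemma~\ref{l:var}. By \eqref{lagr},
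\[c_k\bigl(\mu_0(1)-1\bigr)\le E(\lambda_k,\mu_0)+\langle f,\mu_0\rangle-\|\lambda_k\|^2-d_k-\langle f,\lambda_k\rangle.\]
By \eqref{coerc} and $d_k\ge0$, the $c_k$ are bounded above. So there is $M\ge1$, independent of $k$, such that
\begin{equation}\label{unif}
U^{\lambda_k}+f\le M-1\quad\lambda_k^+\text{-a.e.},\qquad U^{\lambda_k}\ge0\quad\lambda_k^-\text{-a.e.}
\end{equation}

\emph{Step 2. The norms $\|\lambda_k^\pm\|$ are bounded.} If $f$ is bounded below on $A_1$, this follows from \eqref{unif} and Lemma~\ref{l:apriori}. It remains to treat Case~II with $\alpha\le2$.

For $\mu\in\E^+$ let $\mu'$ be its balayage onto $A_2$, see \cite[Chapter~IV]{L}. It is the point of $\E^+(A_2)$ nearest to $\mu$, and it is characterized in $\E^+(A_2)$ by $U^{\mu'}=U^\mu$ n.e.\ on $A_2$. Moreover $\mu'(1)\le\mu(1)$. The function $V^\mu:=U^{\mu-\mu'}$ is nonnegative n.e.\ and additive in $\mu$, and
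\[\langle V^\mu,\sigma\rangle=E(\mu-\mu',\sigma-\sigma')=\langle V^\sigma,\mu\rangle\quad\text{for all }\mu,\sigma\in\E^+.\]
By Lemma~\ref{l:var}(a) we have $\lambda_k^-=(\lambda_k^+)'$, that is, $U^{\lambda_k}=V^{\lambda_k^+}$. Put $\zeta:=\vartheta^-$. Since $f=0$ n.e.\ on $A_2$, we have $(\vartheta^+)'=\zeta'$, and so $f=V^{\vartheta^+}-V^\zeta\ge-V^\zeta$ n.e.

Let first $\mu$ be the restriction of $\lambda_k^+$ to $\{f\ge-1\}$. Then $V^\mu\le U^{\lambda_k}\le M$ $\mu$-a.e., $V^\mu=0$ $\mu'$-a.e., and $\|\mu-\mu'\|\le\|\lambda_k\|$. So Lemma~\ref{l:apriori} bounds $\|\mu\|$ independently of $k$.

Let next $\mu$ be the restriction of $\lambda_k^+$ to a compact set $K\subset D\cap\{f<-1\}$. By \eqref{unif}, $V^\mu\le M|f|\le MV^\zeta$ $\mu$-a.e. Thus $U^{\mu+M\zeta'}\le U^{\mu'+M\zeta}$ holds $\mu$-a.e. It also holds n.e.\ on $A_2$, and hence everywhere by (P2). That is, $V^\mu\le MV^\zeta$ n.e.

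Take $\varphi\in C_0^\infty(D)$ equal to $1$ on $K$. For $\sigma\in\E^+(K)$ we have $\sigma=\varphi(\sigma-\sigma')$, so $\|\sigma\|\le C_\varphi\|\sigma-\sigma'\|$. By (P1), the continuous convex functional $\|\sigma-\sigma'\|^2-2E(\mu,\sigma)$ therefore has a minimizer $\sigma$ in $\E^+(K)$. It satisfies $V^\sigma\ge U^\mu$ n.e.\ on $K$, with equality $\sigma$-a.e. By (P2), $V^\sigma\le U^\mu$ n.e.\ on $\R^n$. Consequently
\[\|\mu\|^2\le\langle V^\sigma,\mu\rangle=\langle V^\mu,\sigma\rangle\le M\langle V^\zeta,\sigma\rangle=M\langle V^\sigma,\zeta\rangle\le M\|\mu\|\,\|\zeta\|.\]
As $K$ is arbitrary, the restriction of $\lambda_k^+$ to $\{f<-1\}$ has norm at most $M\|\zeta\|$. So $\|\lambda_k^+\|$ is bounded, and with it $\|\lambda_k^-\|$.

\emph{Step 3. No positive charge is lost.} By (P1) and Mazur's lemma, we may replace the $\lambda_k$ by convex combinations, still forming a minimizing sequence, such that $\lambda_k^+\to\mu$ and $\lambda_k^-\to\nu$ strongly and vaguely. Then $\mu(1)\le1$ and $\mu|_D\in\M^\xi$. Suppose that $m:=1-\mu(D)>0$. Put $\theta:=\mu|_{A_2}$, so that $\theta(1)\le m$.

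Given a compact $K\subset D$ and $\varepsilon>0$, choose $\varphi\in C_0^\infty(D)$ with $0\le\varphi\le1$, $\varphi=1$ on $K$, and $\|(1-\varphi)\mu-\theta\|<\varepsilon$. For large $k$ the measure $(1-\varphi)\lambda_k^+$ has mass $>m-\varepsilon$, and by \eqref{smooth} its distance from $\theta$ is $<\varepsilon$. The same is true of its restriction to a suitable compact subset of $D\setminus K$.

Let $N>1/m$ be an integer. Repeating this construction with $\varepsilon=1/N$, we obtain $N$ such measures with disjoint compact supports. Their sum $\sigma$ belongs to $\M^\xi$, and
\[\sigma(1)>Nm-1,\qquad\|\sigma-N\theta\|<1.\]
The measure $(N-1/m)\theta$ has mass at most $Nm-1$. Restrict it to a large ball, and supply the missing mass by a compactly supported measure on $A_2$ of small norm, which is possible because $c_\alpha(A_2)=\infty$. This yields a compactly supported $\tau\in\E^+(A_2)$ with $\tau(1)=\sigma(1)$ and $\|\sigma-\tau\|\le2+\|\theta\|/m$. Therefore
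\[\capa^\xi(\R^n)\ge2(Nm-1)-\bigl(2+\|\theta\|/m\bigr)^2\]
for all large $N$, contrary to (iv).

Thus $\mu(D)=1$ and $\mu\in\M^\xi$. By \eqref{lsc} and Lemma~\ref{l:relax}, Problem~\ref{pr} is solvable. This proves (ii) and completes the proof of Theorem~\ref{th2}.\qed

\section{An example}

\begin{example}\label{ex}
Let $\alpha=2$, $f=0$, $\xi=\infty$ and $p>1$. Writing $x=(x',x_n)$, let
\[D:=\{x_n>0\},\qquad A_1:=\{x\in D:\ |x'|^p\le x_n\le1\}.\]
\emph{Then Problem~\ref{pr} is solvable if and only if $p<n/2$.} In particular, a paraboloid resting on a hyperplane admits an equilibrium exactly when $n\ge5$.

Let $p<n/2$. Put $\varphi:=\eta_{0,4}\min\{1,x_n^+/|x'|^p\}$ and $\omega:=|\nabla\varphi|^2m_n$. For $r=2^{-j}$, $j\ge1$, the part of $\omega$ in $\{r/2<|x'|\le r,\ 0<x_n<r^p\}$ has density at most $Cr^{-2p}$. So its mass is at most $Cr^{n-1-p}$, its potential is at most $Cr^{1-p}$, and its energy is at most $Cr^{n-2p}$. The rest of $\omega$ has a bounded density of compact support. Summing the masses and the norms, we see that $\omega$ is bounded and belongs to $\E^+$.

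Let $\mu,\nu$ be as in \eqref{cap} for $B(y,r)$, and let $\bar\varphi$ be the mean of $\varphi$ over $B(y,2r)$. The function $\varphi$ is bounded, and continuous off the origin, so (P4) applies to it after mollification. With Poincar\'e's inequality we get
\[\mu(1)=\langle\eta_{y,2r}(\varphi-\bar\varphi),\mu-\nu\rangle\le C\,\omega(B(y,2r))^{1/2}\|\mu-\nu\|.\]
Thus $\capa^\xi(B(y,r))\le C\omega(B(y,2r))$ and $\W^\xi\le CU^\omega$. So (iii) of Theorem~\ref{th2} holds.

Let $p\ge n/2$. For $r\le1$ consider the uniform probability measures on the two discs $\{|x'|\le r\}$ at the heights $r^p$ and $0$. Since
\[\int_{\R^{n-1}}\bigl(|z|^{2-n}-(|z|^2+h^2)^{1-n/2}\bigr)\,dz=Ch,\]
their difference has energy at most $Cr^{p+1-n}$. Hence $\capa^\xi(B(0,2r))\ge C^{-1}r^{n-1-p}$, and by \eqref{Wlow}, $\W^\xi(y)\ge C^{-1}|y|^{1-p}$ near $0$. The measure with density $|y|^{-1-n/2}/\log(1/|y|)$ on $B(0,1/2)$ has finite energy by (P4), but $\W^\xi$ is not integrable against it. So (iv) fails.
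\end{example}

\section{Appendix}

We show that Theorem~\ref{th2} does not extend to all pairs $(n,\alpha)$. The construction starts from an unbounded solution of a polyharmonic equation with a positive potential term, and replaces that term by many small conductors. The latter device is familiar from homogenization \cite{CM}. For counterexamples concerning the polyharmonic Dirichlet problem, see \cite{Li}.

\begin{example}\label{counter}
\emph{Let $\alpha=14$ and let $n$ be sufficiently large. There are a bounded domain $D$ and a constraint $\xi$ on $A_1=D$ for which assertion {\rm(i)} of Theorem~\ref{th2} holds, while {\rm(iii)} and {\rm(iv)} fail.}

\emph{Step 1. An oscillating potential.} Off the origin, $(-\Delta)^7|x|^{-z}=P(z)|x|^{-z-14}$, where
\[P(z):=\prod_{j=0}^6(z+2j)(n-2-2j-z).\]
As $n\to\infty$, we have $n^{-14}P(nw)\to(w(1-w))^7$ uniformly on the segment from $1/4$ to $(1+i\sqrt3)/4$. Along this segment the argument of the limit varies from $0$ to $7\pi/6$. So for all large $n$, which we take $>28$, there is $s>0$ with $P(n/4+is)<0$. Then
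\[v(x):=|x|^{-n/4}\cos(s\log|x|)\]
and $(-\Delta)^7v$ have opposite signs. We have $\eta v=U^{\varrho_1}$, where $\varrho_1$ is a positive multiple of $(-\Delta)^7(\eta v)$. This density has integral $0$. It is $O(|x|^{-14-n/4})$, and hence it has finite energy by (P4).

If $\varphi\in C_0^\infty(\{1<|x|<2\})$ is nonnegative and nonzero, then $U^{-\Delta\varphi}=12\beta\,|\cdot|^{-\beta-2}*\varphi>0$. Choose $\varphi$ so large that this potential is at least $4+2^{n/4}$ on $B(0,2)$. Put $\varrho:=\varrho_1-\Delta\varphi$ and $u_0:=U^\varrho$. Then $\int\varrho\,dm_n=0$, and for some constant $c$,
\begin{equation}\label{u0}
u_0\ge4\ \text{ on }\{\varrho<0\},\qquad u_0\le c-2\ \text{ on }\{\varrho>0\}.
\end{equation}
The small zeros $r_j\downarrow0$ of $\cos(s\log r)$ form a geometric sequence. After discarding finitely many $j$, we can choose pairwise disjoint closed hemispheres $H_j^\pm$, centered at $0$ and with radii $r_j+O(r_j^{1+n/4})$, such that
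\begin{equation}\label{hemi}
u_0\ge c+2\ \text{ on }H_j^+,\qquad u_0\le-1\ \text{ on }H_j^-.
\end{equation}

\emph{Step 2. Concentrating the negative charge.} Let $\varepsilon>0$ be small. Choose non-overlapping closed cubes $Q_i$ in $\{\varrho<0\}\setminus\bigl(\{0\}\cup\bigcup H_j^\pm\bigr)$, accumulating only at $0$, such that the mass and the potential of the part of $\varrho^-$ outside them are at most $\varepsilon$. This is done by omitting a small enough volume in each dyadic shell. After subdivision, their sides $\ell_i$ satisfy $\ell_i\le1$ and $\ell_i\max_{Q_i}|\varrho|\le\varepsilon$.

Put $q_i:=\int_{Q_i}|\varrho|\,dm_n$ and $q:=\sum q_i$. Multiplying the part of $\varrho^+m_n$ in $\{1<|x|<2\}$ by a constant $1-O(\varepsilon)$, we obtain from $\varrho^+m_n$ a measure $\mu\in\E^+$ of mass $q$.

Let $B_i(t)$ be the closed ball of radius $t$ concentric with $Q_i$, and $B_i:=B_i(\ell_i/4)$. Let $\nu_i$ be any positive measure of mass $q_i$ on $B_i$. If $x\notin\operatorname{int}Q_i$, then by the mean value theorem $U^{\nu_i}(x)$ differs from the potential of $|\varrho|1_{Q_i}$ by at most $C\varepsilon\int_{Q_i}|x-z|^{-\beta-1}\,dz$. If $x\in Q_i$, the latter potential itself has this bound. Since $\beta+1<n$, for small $\varepsilon$ we get
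\begin{equation}\label{err}
\Bigl|U^\mu(x)-\sum_{i:\ x\notin\operatorname{int}Q_i}U^{\nu_i}(x)-u_0(x)\Bigr|\le C\varepsilon\le2\quad\text{for all }x\ne0.
\end{equation}
In particular, $h_i:=U^\mu-\sum_{k\ne i}U^{\nu_k}$ satisfies $2\le h_i\le M_i$ on $B_i$, with $M_i$ independent of the choice of the $\nu_k$.

For $0<t_i\le\ell_i/4$ let $\sigma_i$ minimize $\|\sigma\|^2-2\langle h_i-1,\sigma\rangle$ over $\E^+(B_i(t_i))$. Then
\begin{equation}\label{gauss}
U^{\sigma_i}\ge h_i-1\ \text{ n.e.\ on }B_i(t_i),\quad\text{with equality }\sigma_i\text{-a.e.}
\end{equation}
By (P3), $C^{-1}t_i^\beta\le\sigma_i(1)\le CM_it_i^\beta$. Since $q_i\le\varepsilon\ell_i^\beta$ and $\varepsilon$ is small, we have $\sigma_i(1)>q_i$ for $t_i=\ell_i/4$. Also $\sigma_i(1)<q_i$ for $t_i=t_i^0$, where $t_i^0>0$ is small and independent of the $\nu_k$.

The set of all sequences $(\nu_i,t_i)_i$ with $t_i\in[t_i^0,\ell_i/4]$ is convex, and compact in the product of the vague and the usual topologies. Map it into itself by replacing $\nu_i$ with $q_i\sigma_i/\sigma_i(1)$, and $t_i$ with the point of $[t_i^0,\ell_i/4]$ nearest to $t_i+q_i-\sigma_i(1)$.

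This map is continuous. Indeed, $h_i\in C(B_i)$ depends continuously on $(\nu_k)$, because the other balls are at distance $\ge\ell_i/4$ from $B_i$ and $\sum q_k<\infty$. After $B_i(t_i)$ is rescaled to the unit ball, only the field varies, and it does so continuously in the uniform norm. Finally, the minimizers $\sigma,\tilde\sigma$ for two fields $h,\tilde h$ satisfy $\|\sigma-\tilde\sigma\|^2\le\langle h-\tilde h,\sigma-\tilde\sigma\rangle$.

By the Schauder--Tychonoff theorem there is a fixed point. The inequalities at the endpoints force $\sigma_i(1)=q_i$ there, and so $\sigma_i=\nu_i$ for all $i$. Fix these data, and put $\nu:=\sum\nu_i$ and $u:=U^{\mu-\nu}$. By \eqref{gauss}, $U^\nu\le U^\mu$ $\nu$-a.e. Hence every partial sum of $\sum\nu_i$ has norm at most $\|\mu\|$, and $\nu\in\E^+$.

\emph{Step 3. The condenser.} Take $R>2$ such that $U^\mu\le1$ for $|x|\ge R$, and put
\[A_2:=\{0\}\cup\{|x|\ge R\}\cup\bigcup_iB_i(t_i)\cup\bigcup_jH_j^-.\]
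The balls and hemispheres are disjoint and accumulate only at $0$, so $D:=\R^n\setminus A_2$ is a bounded domain. Let $\omega_j^\pm$ be the uniform probability measure on $H_j^\pm$, and set
\[\xi:=\mu/q+\sum_j\omega_j^+,\qquad\lambda:=(\mu-\nu)/q.\]
By \eqref{u0}--\eqref{gauss}, $u\le1$ n.e.\ on $A_2$, $u=1$ $\nu$-a.e., $u\le c$ $\mu$-a.e., and $u\ge c$ on each $H_j^+$. So every admissible $\tau$ satisfies
\[qE(\lambda,\tau-\lambda)=\langle u-c,\tau^+-\lambda^+\rangle-\langle u-1,\tau^--\lambda^-\rangle\ge0.\]
Hence $\lambda$ solves Problem~\ref{pr} with $f=0$.

Let $r,r'$ be the radii of $H_j^\pm$. Then $\|\omega_j^+-\omega_j^-\|^2$ is the mean, over pairs $e,e'$ of points of the unit hemisphere, of
\[\frac{r^{-\beta}+r'^{-\beta}}{|e-e'|^\beta}-\frac2{\bigl(rr'|e-e'|^2+(r-r')^2\bigr)^{\beta/2}}\le\frac{C(r-r')^2}{r^{\beta+2}|e-e'|^{\beta+2}}.\]
As $\beta+2<n-1$, we obtain $\|\omega_j^+-\omega_j^-\|^2\le Cr_j^{n/2-\beta}$. Insert $t\omega_j^\pm$ in \eqref{cap}, where $t\le1$ is a small multiple of $r_j^{\beta-n/2}$. This gives $\capa^\xi(B(0,2r_j))\ge C^{-1}r_j^{\beta-n/2}$, and by \eqref{Wlow}, $\W^\xi(y)\ge C^{-1}|y|^{-n/2}$ near $0$. The measure with density $|y|^{-n/2}$ on $B(0,1)$ has finite energy by (P4), but $\W^\xi$ is not integrable against it. Thus (iii) and (iv) both fail.
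\end{example}

\end{document}
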